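\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Global large solutions and incompressible limit for the planar compressible Navier--Stokes equations with odd viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the barotropic compressible Navier--Stokes equations on the two-dimensional torus with a constant odd (Hall) viscosity $\eta$, in addition to constant shear and bulk viscosities $\mu$ and $\lambda$. Odd viscosity dissipates no energy. We prove nevertheless that every $H^2$ datum with positive density, however large, generates a unique global strong solution once $|\eta|$ is large, even if $\lambda=0$. More generally, it suffices that $\lambda+|\eta|$ be large. The threshold is polynomial in the energy and in the logarithm of the $H^1$ norm of the velocity. It involves neither the regularity nor the lower bound of the density.

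We then describe the dynamics for long times. On times of order $\eta$, the motion converges to an incompressible Euler flow whose vorticity is given by the pressure of the compressible fluid. Equilibrium is approached exponentially on the time scale $\mu+\lambda+\eta^2/\mu$, which is optimal.
\end{abstract}

\section{Introduction}
This paper concerns planar compressible fluids with odd viscosity. Avron \cite{A} observed that a symmetric isotropic Newtonian stress in two dimensions has three coefficients. Besides the shear and bulk viscosities there is an odd viscosity, which is allowed when time reversal symmetry is broken. It occurs in quantum Hall fluids \cite{ASZ} and in chiral active fluids \cite{BSAV}, and it has been measured in the electron fluid of graphene \cite{B}. The barotropic equations of motion are
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t\rho+\div(\rho u)=0,\\[1mm]
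\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla P(\rho)=\cL u .
\end{array}\right.
\end{equation}
The density $\rho\geq0$ and the velocity $u\in\R^2$ are defined on $[0,\infty)\times\T^2$, where $\T^2=\R^2/\mathbb Z^2$. With $u^\perp=(-u_2,u_1)$, the viscous force is
$$\cL u=\mu\Delta u+\lambda\nabla\div u+\eta\Delta u^\perp .$$
The three coefficients are constant. We assume that
\begin{equation}\label{ass}
\begin{gathered}
\mu>0,\qquad \lambda\geq0,\qquad \eta\in\R,\\
P\in C^1([0,\infty))\cap C^3((0,\infty)),\qquad P'>0\ \text{ on }(0,\infty).
\end{gathered}
\end{equation}
This includes the laws $P=\rho^k$ with $k\geq1$. The initial condition is
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}

For $\eta=0$ there is an extensive theory. Global solutions near equilibrium were constructed by Matsumura and Nishida \cite{MN} and, for discontinuous data, by Hoff \cite{H}. Lions \cite{L} obtained global weak solutions for large data. Desjardins \cite{De} and Sun and Zhang \cite{SZ} showed that in two dimensions regularity persists while the density is bounded. To our knowledge, it is still open whether the density stays bounded for all large data and all constant viscosities. Positive answers have been obtained by increasing the dissipation of compressive motions. Vaigant and Kazhikhov \cite{VK} took $\lambda=\rho^\beta$ with $\beta>3$, and their result was developed by Perepelitsa \cite{Pe} and Huang and Li \cite{HL}, among others. Danchin and Mucha \cite{DM1,DM2} took $\lambda$ constant and large in terms of the data. See also \cite{FHL} for recent work on large planar solutions.

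The well-posedness theory for odd viscosity has concentrated on incompressible fluids. For planar fluids of variable density, local well-posedness was proved by Fanelli, Granero-Belinch\'on and Scrobogna \cite{FGS}, Fanelli and Vasseur \cite{FV} and Pageard \cite{Pa}. Zimmermann \cite{Z} constructed weak solutions when shear viscosity is present. Recently Li, Li and Sun \cite{LLS} proved, by resonant averaging, that a large odd viscosity gives global regularity for homogeneous incompressible flow on the cubic torus $\T^3$.

In a planar incompressible fluid a constant odd viscosity only modifies the pressure \cite{A,GA}. In a compressible fluid it generates waves with a quadratic dispersion relation \cite{A}. It is natural to ask whether this dispersion, which is absent from the energy balance, can prevent the concentration of mass. We know of no result on global regularity of large solutions of \eqref{NS} with $\eta\neq0$. Averaging in Fourier variables is not available here, because the waves travel through a medium of density $\rho$, which is far from constant and has no a priori regularity.

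We answer the question affirmatively. For given data and a given shear viscosity, the solution is global for all $(\lambda,\eta)$ outside a bounded set. We also identify the limit $\eta\to\infty$ and determine the time scale of relaxation to equilibrium.

\section{Reformulation and main results}
Integrals without a domain are taken over $\T^2$. We write $\langle f\rangle=\int f$, $\|f\|_q=\|f\|_{L^q}$ and $\dot f=\partial_tf+u\cdot\nabla f$. After a change of the unit of mass and a Galilean transformation, we may assume
\begin{equation}\label{norm}
\int\rho_0=1,\qquad \int\rho_0u_0=0 .
\end{equation}
Both integrals are conserved.

We identify $\R^2$ with $\mathbb C$, so that $u^\perp=iu$ and $v\cdot w=\Re(v\bar w)$. Put
$$D=\partial_1+i\partial_2,\qquad \bar D=\partial_1-i\partial_2,\qquad D^{-1}=\bar D\Delta^{-1},\qquad \bar D^{-1}=D\Delta^{-1},$$
where $\Delta^{-1}$ annihilates constants. Define
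$$\theta=\bar Du=\div u+i\curl u,\qquad p=P(\rho)-\langle P(\rho)\rangle .$$
Since $\Delta u=D\theta$, the momentum equation takes the form
\begin{equation}\label{mom}
\rho\dot u=DW,\qquad W=A\theta-p,\qquad A\theta=(\mu+i\eta)\theta+\lambda\Re\theta .
\end{equation}
The function $W$ has mean zero. It is a complex version of the effective viscous flux of \cite{H,L}. With $\nu=\mu+\lambda$, the real linear map $A$ has the matrix $\left(\begin{smallmatrix}\nu&-\eta\\ \eta&\mu\end{smallmatrix}\right)$. Inverting it gives
\begin{equation}\label{inv}
\theta=A^{-1}W+ap,\qquad \div u=\ell(W)+\gamma p,
\end{equation}
where
$$a=\frac{\mu-i\eta}{\mu\nu+\eta^2},\qquad
\ell(W)=\frac{(\mu+i\eta)\cdot W}{\mu\nu+\eta^2},\qquad
\gamma=\frac{\mu}{\mu\nu+\eta^2}.$$
Both $|a|$ and the norm of the linear form $\ell$ are equal to
\begin{equation}\label{eps}
\varepsilon=\frac{\sqrt{\mu^2+\eta^2}}{\mu\nu+\eta^2}\leq(\mu\nu+\eta^2)^{-1/2}.
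\end{equation}
The energy is
$$E(t)=\int\Big(\frac12\rho|u|^2+\Pi(\rho)\Big),\qquad \Pi(\rho)=\rho\int_1^\rho\frac{P(s)-P(1)}{s^2}\,ds .$$
With $E_0=E(0)$, our small parameter is
\begin{equation}\label{delta}
\delta=\varepsilon(1+E_0)\Lambda^2,\qquad
\Lambda=1+E_0+\log\big(1+\lambda+|\eta|+\|\nabla u_0\|_2\big).
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution with
$$\rho>0,\qquad \rho\in C([0,T];H^2),\qquad u\in C([0,T];H^2)\cap L^2(0,T;H^3).$$

\begin{thm}\label{thm1}
Assume \eqref{ass} and let $M\geq1$. There are constants $\delta_0\in(0,1)$ and $C$, depending only on $\mu$, $P$ and $M$, with the following property. Let $(\rho_0,u_0)\in H^2$ satisfy \eqref{norm} and $0<\rho_0\leq M$. If $\delta<\delta_0$, then \eqref{NS}, \eqref{data} has a unique global strong solution, and
\begin{equation}\label{max}
e^{-C\delta}\min\rho_0\leq\rho(t,x)\leq e^{C\delta}\max\rho_0\qquad\text{for all }t\geq0,\ x\in\T^2 .
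\end{equation}
In particular, for any such data there is $R$ such that the conclusion holds whenever $\lambda+|\eta|\geq R$.
\end{thm}

The last assertion follows from \eqref{eps} and \eqref{delta}. Since the condition $\delta<\delta_0$ involves no derivative and no lower bound of $\rho_0$, we can also treat discontinuous densities and vacuum.

\begin{cor}\label{cor}
Let $0\leq\rho_0\leq M$ and $u_0\in H^1$ satisfy \eqref{norm}, and let $\delta<\delta_0$. Then \eqref{NS}, \eqref{data} has a global solution in the sense of distributions with $0\leq\rho\leq e^{C\delta}\|\rho_0\|_\infty$ and $u\in L^\infty(0,\infty;H^1)$.
\end{cor}

\begin{rem}
For $\eta=0$ these are large bulk viscosity results of the type proved in \cite{DM2}, and we claim no novelty in that case. The main new case is that of fixed $\lambda$, for instance $\lambda=0$, and large $|\eta|$. The energy identity then contains no large coefficient.
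\end{rem}

\begin{rem}
The threshold depends on the data. We do not prove global regularity for all data at a fixed value of $(\lambda,\eta)$. The proof also uses the constancy of $\eta$, so it does not cover the law $\eta=\eta_0\rho$ studied in \cite{FGS,FV}.
\end{rem}

Our second result concerns the limit $\eta\to+\infty$ with $\mu$ and $\lambda$ fixed. A reflection reduces the case $\eta\to-\infty$ to this one. In the slow time $\tau=t/\eta$, the limit system is
\begin{equation}\label{euler}
\left\{
\begin{array}{l}
\partial_\tau\varrho+V\cdot\nabla\varrho=0,\qquad \varrho|_{\tau=0}=\rho_0,\\[1mm]
\div V=0,\qquad \curl V=\langle P(\varrho)\rangle-P(\varrho),\qquad \displaystyle\int\varrho V=0 .
\end{array}\right.
\end{equation}
Here $\curl V$ is transported by $V$, so this is the incompressible Euler equation in the frame of the centre of mass.

More precisely, by Yudovich's theorem \cite{Y,MP}, a bounded initial vorticity of mean zero generates a unique global Euler solution with bounded vorticity and velocity of mean zero. Its flow consists of measure preserving homeomorphisms. Let $Y_0$ be this flow, lifted to $\R^2$, for the initial vorticity $\langle P(\rho_0)\rangle-P(\rho_0)$. Set
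$$Y(\tau,x)=Y_0(\tau,x)-\int\rho_0(y)\big(Y_0(\tau,y)-y\big)\,dy,\qquad \varrho(\tau,Y(\tau,x))=\rho_0(x).$$
Then $\varrho$ solves \eqref{euler}, and $Y$ is the flow of $V$. We denote by $X(t,x)$ the flow of $u$, also lifted to $\R^2$.

\begin{thm}\label{thm2}
Fix $\mu$, $\lambda$, $P$ and data as in Theorem \ref{thm1}, and let $T>0$. For $\eta$ sufficiently large and $0\leq\tau\leq T$,
\begin{equation}\label{rate}
\|X(\eta\tau)-Y(\tau)\|_\infty+\|\rho(\eta\tau,X(\eta\tau))-\rho_0\|_\infty
\leq C_T\Big(\frac{\log^2\eta}{\eta}\Big)^{\exp(-C\tau)} .
\end{equation}
Here $C$ depends only on $P$ and $M$, and $C_T$ depends only on $T$, $\mu$, $\lambda$, $P$, $M$ and $\|u_0\|_{H^1}$. Consequently $\rho(\eta\tau,x)\to\varrho(\tau,x)$ uniformly on $[0,T]\times\T^2$.
\end{thm}

Relaxation takes place on the longer time scale $1/\gamma=\mu+\lambda+\eta^2/\mu$.

\begin{thm}\label{thm3}
If $\delta_0$ is chosen small enough, the solution of Theorem \ref{thm1} satisfies
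\begin{equation}\label{decay}
\int\Pi(\rho_0)-C(\delta+\gamma t)\leq E(t)\leq CE_0e^{-c\gamma t}\qquad\text{for all }t\geq0,
\end{equation}
where $c,C>0$ depend only on $\mu$, $P$ and $M$.
\end{thm}

\begin{rem}
If $\rho_0$ is not constant, then $\int\Pi(\rho_0)>0$. The lower bound therefore shows that the order $\gamma$ of the decay rate is optimal as $\lambda+|\eta|\to\infty$. Thus a large odd viscosity prevents singularities but delays the approach to equilibrium.
\end{rem}

\subsection{Strategy}
The linearization at $(1,0)$ shows the mechanism. At a frequency of modulus $k$, the eigenvalues $\sigma$ solve
$$\sigma\big[(\sigma+\nu k^2)(\sigma+\mu k^2)+\eta^2k^4\big]+P'(1)k^2(\sigma+\mu k^2)=0 .$$
For large $\eta$ this gives
$$\sigma_\pm\approx-\Big(\mu+\frac\lambda2\pm i\eta\Big)k^2,\qquad \sigma_0\approx-P'(1)\gamma .$$
Hence the whole velocity field solves a damped Schr\"odinger equation with strong dispersion, while the density is a slow variable. We do not show that $\div u$ is small. We show that its time integral along each trajectory is small, apart from the restoring term $\gamma p$. There are two main steps.
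\begin{itemize}
\item We prove an $H^1$ inequality whose constant is independent of $(\lambda,\eta)$. The usual multiplier $\dot u$ is unsuitable, because the skew part of $A$ does not produce a time derivative. We use $\zeta\dot u$ instead, where $A=\zeta S$ is the polar decomposition. The resulting dissipation is weakened by the factor $\Re\zeta$. This loss is compensated by the size of $S$; see \eqref{key}.
\item We write $W$ as a material derivative plus a commutator, following \cite{L,VK,De}. In \eqref{inv} both terms carry the small factor $\varepsilon$, and their bounds depend only logarithmically on the higher norms.
\end{itemize}
The Euler limit follows by removing the fast oscillation from the trajectories with a corrector, in the spirit of Schochet \cite{S}.

Unless stated otherwise, the constants $c$ and $C$, and those implied by $\lesssim$, depend only on $\mu$, $P$ and $M$. Repeated indices are summed. Section 3 contains the proofs of Theorem \ref{thm1}, Corollary \ref{cor} and Theorem \ref{thm2}. Theorem \ref{thm3} is proved in Section 4. The Appendix collects some classical inequalities and the local theory.

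\section{Global well-posedness and the incompressible limit}
We use the notation
$$Z(t)=\int\rho|\dot u|^2,\qquad \Psi=D^{-1}(\rho u).$$
A strong solution satisfies
$$\partial_t\rho\in C([0,T];H^1),\qquad \partial_tu,\ \dot u\in C([0,T];L^2)\cap L^2(0,T;H^1),$$
and $X(t)$ is a $C^1$ diffeomorphism. Moreover $\Psi\in C([0,T];H^3)$ and $\partial_t\Psi\in L^2(0,T;H^2)$, so $\Psi$ can be differentiated along every trajectory.

\subsection{A priori estimates}
No smallness is needed in this subsection.

\begin{prop}\label{prop}
Let $(\rho,u)$ be a strong solution on $[0,T]$ with \eqref{norm} and $\rho\leq2M$. Then
\begin{equation}\label{H1}
\sup_{[0,T]}\|\nabla u\|_2^2+\int_0^TZ\,dt\leq e^{C\Lambda}.
\end{equation}
For $0\leq t_1\leq t_2\leq T$ we have
\begin{equation}\label{Linf}
\sup_{[0,T]}\|\Psi\|_\infty+\int_{t_1}^{t_2}\|u\|_\infty^2\,dt\lesssim(1+E_0)\Lambda^2+\gamma(t_2-t_1),
\end{equation}
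and, along every trajectory $X(t)=X(t,x)$,
\begin{equation}\label{traj}
\Big|\log\frac{\rho(t_2,X(t_2))}{\rho(t_1,X(t_1))}+\gamma\int_{t_1}^{t_2}p(t,X(t))\,dt\Big|
\leq C_1\delta\big(1+\gamma(t_2-t_1)\big).
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: \underline{Energy estimate}.}
Since $\partial_ju^\perp\cdot\partial_ju=0$, the odd force does no work, and
\begin{equation}\label{energy}
E'+\mu\|\nabla u\|_2^2+\lambda\|\div u\|_2^2=0 .
\end{equation}
Thus $\|\rho u\|_2^2+\int_0^T\|\nabla u\|_2^2\,dt\lesssim E_0$. Conservation of mass and momentum gives
\begin{equation}\label{urep}
u=\cN\bar D^{-1}\theta,\qquad\text{where}\quad \cN f=f-\int\rho f .
\end{equation}
By Plancherel's identity, $\|\theta\|_2=\|\nabla u\|_2$ and $\|DW\|_2=\|\nabla W\|_2$. Therefore \eqref{urep} and \eqref{mom} imply
\begin{equation}\label{poinc}
\|u\|_4\lesssim\|\nabla u\|_2,\qquad \|W\|_{H^1}\lesssim\|\rho\dot u\|_2\lesssim Z^{1/2}.
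\end{equation}

{\it Step 2: \underline{Symmetrization of the dissipative and dispersive terms}.}
Put
$$z=\mu+\frac\lambda2+i\eta,\qquad \zeta=\frac z{|z|},\qquad \kappa=\Re\zeta,\qquad b=|z|-\frac\lambda2 .$$
Then $A\theta=z\theta+\frac\lambda2\bar\theta$. Hence $A=\zeta S$ with
$$S\theta=|z|\theta+\frac\lambda2\,\bar\zeta\,\bar\theta .$$
The map $\theta\mapsto\bar\zeta\bar\theta$ is an orthogonal reflection of $\R^2$. So $S$ is symmetric, with eigenvalues $|z|\pm\lambda/2$, and $b\leq S\leq2|z|$. Since $0<\kappa\leq1$, we have
\begin{equation}\label{key}
\kappa b=\mu+\frac\lambda2(1-\kappa)\geq\mu,\qquad \varepsilon=|a|\leq\|A^{-1}\|=\frac1b\leq\frac1\mu .
\end{equation}
Define
$$U=\bar\zeta W,\qquad H(t)=\int U\cdot S^{-1}U .$$
By \eqref{inv}, $\theta=S^{-1}U+ap$. As $|p|\lesssim1$, it follows that
\begin{equation}\label{gradu}
\|\nabla u\|_2^2\lesssim\frac{H+1}b,\qquad H(0)\lesssim|z|\big(1+\|\nabla u_0\|_2^2\big).
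\end{equation}

Take the real scalar product of \eqref{mom} with $\zeta\dot u$ and integrate by parts. This gives
\begin{equation}\label{test}
\kappa Z=\int DU\cdot\dot u=-\int U\cdot\bar D\dot u .
\end{equation}
In two dimensions,
\begin{align*}
\div(u\cdot\nabla u)&=u\cdot\nabla\div u+(\div u)^2-2\det\nabla u,\\
\curl(u\cdot\nabla u)&=u\cdot\nabla\curl u+\div u\,\curl u .
\end{align*}
We also have $\dot p=-\rho P'(\rho)\div u-\frac d{dt}\langle P(\rho)\rangle$. Consequently
\begin{align*}
\bar D\dot u&=\dot\theta+\theta\div u-2\det\nabla u\\
&=S^{-1}(\dot U+U\div u)+a\big(p-\rho P'(\rho)\big)\div u-a\frac d{dt}\langle P(\rho)\rangle-2\det\nabla u .
\end{align*}
The third term is constant in space. It does not contribute to \eqref{test}, because $U$ has mean zero. By the symmetry of $S$,
$$\int U\cdot S^{-1}\dot U=\frac12H'-\frac12\int(U\cdot S^{-1}U)\div u .$$
We obtain the identity
\begin{equation}\label{ident}
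\frac12H'+\kappa Z=I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=-\frac12\int(U\cdot S^{-1}U)\div u,\qquad
I_2=-\int(U\cdot a)\big(p-\rho P'(\rho)\big)\div u,\\
I_3=2\int\Re U\,\det\nabla u .
\end{gather*}

{\it Step 3: \underline{Nonlinear estimates}.}
Ladyzhenskaya's inequality for $S^{-1/2}U$, together with \eqref{poinc}, yields
$$|I_1|\leq\|\nabla u\|_2\|S^{-1/2}U\|_4^2\lesssim\|\nabla u\|_2\,H^{1/2}\,b^{-1/2}Z^{1/2}.$$
By \eqref{key},
$$|I_2|\lesssim b^{-1}\|U\|_2\|\nabla u\|_2\lesssim\|\nabla u\|_2\,b^{-1/2}Z^{1/2}.$$
For $I_3$ we use the Jacobian structure, as in \cite{Pe,HL}. From \eqref{wente} and \eqref{gradu},
$$|I_3|\lesssim Z^{1/2}\|\nabla u\|_2^2\lesssim\|\nabla u\|_2\,(H+1)^{1/2}\,b^{-1/2}Z^{1/2}.$$
Hence the right side of \eqref{ident} is at most
$$\frac\kappa2Z+\frac C{\kappa b}\|\nabla u\|_2^2(H+1).$$
Since $\kappa b\geq\mu$, we arrive at
$$H'+\kappa Z\leq C\|\nabla u\|_2^2(H+1),$$
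with $C$ independent of $\lambda$ and $\eta$. Gronwall's lemma and \eqref{energy} give
$$H(t)+\kappa\int_0^tZ\,ds\leq(H(0)+1)e^{CE_0}.$$
Together with \eqref{gradu} and $1/\kappa\leq|z|/\mu$, this proves \eqref{H1}. We also record that, by the Calder\'on--Zygmund inequality, \eqref{inv}, \eqref{poinc} and \eqref{key},
\begin{equation}\label{L4}
\|\nabla u\|_4^2\lesssim\|\theta\|_4^2\lesssim Z+1 .
\end{equation}

{\it Step 4: \underline{The density along trajectories}.}
Apply $D^{-1}$ to the equation $DW=\partial_t(\rho u)+\partial_j(u_j\rho u)$. We get
\begin{equation}\label{Wrep}
W=\partial_t\Psi+\partial_jD^{-1}(u_j\rho u)=\dot\Psi+\cC,\qquad \cC=[\partial_jD^{-1},u_j](\rho u).
\end{equation}
The continuity equation and \eqref{inv} then give
\begin{equation}\label{logrho}
(\partial_t+u\cdot\nabla)\big(\log\rho+\ell(\Psi)\big)+\gamma p=-\ell(\cC).
\end{equation}

Choose $C_0\geq1$ such that both $1/\gamma$ and the right side of \eqref{H1} are at most $e^{C_0\Lambda}$. Put $L=2C_0\Lambda$ and $r=e^{-L}$. Since $Le^{-L/2}\leq1$,
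\begin{equation}\label{r}
r\leq Lr\leq e^{-C_0\Lambda}\leq\gamma .
\end{equation}
By \eqref{log1}, \eqref{poinc} and \eqref{H1},
$$\|\Psi\|_\infty\lesssim L^{1/2}\|\rho u\|_2+r^{1/2}\|\nabla u\|_2\lesssim(\Lambda E_0)^{1/2}+1 .$$
By \eqref{log1}, \eqref{urep} and \eqref{L4},
$$\|u\|_\infty^2\lesssim L\|\nabla u\|_2^2+r(Z+1).$$
The commutator estimate \eqref{log2} now yields
$$\|\cC\|_\infty\lesssim\|u\|_\infty\big(L\|u\|_\infty+r^{1/2}\|\nabla u\|_4\big)\lesssim L^2\|\nabla u\|_2^2+Lr(Z+1).$$
We integrate in time and use \eqref{energy}, \eqref{H1} and \eqref{r}:
$$\int_{t_1}^{t_2}\big(\|u\|_\infty^2+\|\cC\|_\infty\big)dt\lesssim\Lambda^2E_0+1+\gamma(t_2-t_1).$$
This proves \eqref{Linf}. Finally we integrate \eqref{logrho} along a trajectory. Since $\ell$ has norm $\varepsilon\leq\delta$, we obtain \eqref{traj}.
\end{proof}

\subsection{Bootstrap and continuation}
The next lemma turns \eqref{traj} into an approximate maximum principle. The argument is of the type introduced by Zlotnik \cite{Zl}.

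\begin{lem}\label{maxlem}
Under the assumptions of Proposition \ref{prop}, if $\delta$ is small enough in terms of $\mu$, $P$ and $M$, then \eqref{max} holds on $[0,T]$.
\end{lem}

\begin{proof}
Let $\rho^+$ and $\rho^-$ be the maximum and minimum of $\rho$ on $[0,T]\times\T^2$. Then $\rho^-\leq1\leq\rho^+$. Let $2c$ be the minimum of $P'$ on $[\frac12,2M]$. Pointwise,
$$P(\rho^+)-P(\rho)\geq c(\rho^+-\rho),\qquad P(\rho)-P(\rho^-)\geq2c\big(\rho-\max\{\rho^-,\tfrac12\}\big).$$
Since $\int\rho=1$, at every time we have
\begin{equation}\label{gap}
P(\rho^+)-\langle P(\rho)\rangle\geq c(\rho^+-1),\qquad \langle P(\rho)\rangle-P(\rho^-)\geq c(1-\rho^-).
\end{equation}

Put $k=2C_1\delta$ and suppose that $\rho^+>e^k\max\rho_0$. Follow backwards a trajectory on which the value $\rho^+$ is attained. We find $t_1<t_2$ such that the density on this trajectory equals $e^{-k}\rho^+$ at $t_1$, equals $\rho^+$ at $t_2$, and lies between these values on $[t_1,t_2]$. On this interval \eqref{gap} gives $p\geq c(\rho^+-1)-Ck$. Hence, by \eqref{traj},
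$$2C_1\delta\leq C_1\delta+\gamma(t_2-t_1)\big(C_1\delta+Ck-c(\rho^+-1)\big).$$
The last bracket must be positive, so $\rho^+\leq1+C\delta$. Since $\max\rho_0\geq1$, the upper bound in \eqref{max} holds in either case.

Suppose next that $\rho^-<e^{-k}\min\rho_0$. On some trajectory the density passes from $e^k\rho^-$ to $\rho^-$ while staying between these values. There $p\leq-c(1-\rho^-)+Ck$. The same argument gives $\rho^-\geq1-C\delta\geq e^{-2C\delta}$. Since $\min\rho_0\leq1$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $[0,T^*)$ be the maximal interval of existence given by Lemma \ref{local}. Choose $\delta_0$ so that Lemma \ref{maxlem} applies and $e^{C\delta_0}\leq\frac32$ in \eqref{max}. Then the bound $\rho\leq2M$ on $[0,T]$ implies $\rho\leq\frac32M$ on $[0,T]$. By continuity, \eqref{max} and Proposition \ref{prop} hold on all of $[0,T^*)$.

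Assume that $T^*<\infty$. We show that $\|(\rho,u)\|_{H^2}$ stays bounded, following the scheme used for $\eta=0$ in \cite{H,SZ,HL}. In the rest of this proof the constants may depend on all the coefficients, on the data and on $T^*$.

Write the momentum equation as $\rho\dot u_i=\partial_k\Sigma_{ik}$. Here $\Sigma=\mathbb A\nabla u-P(\rho)\mathrm{Id}$, and $\mathbb A$ is a constant tensor with $\div(\mathbb A\nabla u)=\cL u$. Applying $\partial_t+\partial_j(u_j\,\cdot)$ gives
$$\rho(\partial_t+u\cdot\nabla)\dot u_i=\partial_k\big(\dot\Sigma_{ik}+\Sigma_{ik}\div u\big)-\partial_j(\Sigma_{ik}\partial_ku_j).$$
The material derivative of $\partial_ku$ is $\partial_k\dot u-\partial_ku_j\partial_ju$. Therefore
$$\rho(\partial_t+u\cdot\nabla)\dot u=\cL\dot u+\div B,\qquad |B|\lesssim1+|\nabla u|^2 .$$
This equation holds in $L^2(0,T;H^{-1})$ for $T<T^*$, so we may test it with $\dot u$. The odd term drops out, and \eqref{L4} gives
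$$Z'+\mu\|\nabla\dot u\|_2^2\lesssim1+\|\nabla u\|_4^4\lesssim(1+Z)^2 .$$
By \eqref{H1}, $Z$ is integrable, so Gronwall's lemma shows that $Z$ is bounded. As $\rho$ is bounded below, the function $m(t)=1+\|\dot u\|_{H^1}$ belongs to $L^2(0,T^*)$.

Let $y=e+\|\nabla\rho\|_4$. From \eqref{mom} and \eqref{inv},
$$\|\theta\|_\infty\lesssim1+\|\nabla W\|_4\lesssim m,\qquad \|\nabla^2u\|_4\lesssim\|\nabla\theta\|_4\lesssim m+y .$$
By \eqref{bkm}, $\|\nabla u\|_\infty\lesssim m\log(m+y)\lesssim m^2\log y$. The continuity equation gives
$$y'\lesssim\|\nabla u\|_\infty\,y+\|\nabla^2u\|_4\lesssim m^2y\log y .$$
Hence $y$ is bounded and $\nabla u\in L^1(0,T^*;L^\infty)$. Using \eqref{mom} and \eqref{inv} again,
$$\|\nabla^2u\|_2\lesssim Z^{1/2}+\|\nabla\rho\|_2\lesssim1,\qquad \|\nabla^3u\|_2\lesssim m+\|\nabla^2\rho\|_2 .$$
Finally,
\begin{align*}
\frac d{dt}\|\nabla^2\rho\|_2&\lesssim\|\nabla u\|_\infty\|\nabla^2\rho\|_2+\|\nabla^2u\|_4\|\nabla\rho\|_4+\|\nabla^3u\|_2\\
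&\lesssim m^2\big(1+\|\nabla^2\rho\|_2\big).
\end{align*}
Thus $\|(\rho,u)\|_{H^2}$ and $1/\rho$ are bounded on $[0,T^*)$. Lemma \ref{local} extends the solution beyond $T^*$, which is a contradiction.
\end{proof}

\subsection{Rough densities and vacuum}
\begin{proof}[Proof of Corollary \ref{cor}]
Take
$$\rho_0^n=e^{\Delta/n}\rho_0,\qquad u_0^n=e^{\Delta/n}u_0-\int\rho_0^n\,e^{\Delta/n}u_0 .$$
These data are smooth and satisfy \eqref{norm} and $0<\rho_0^n\leq\|\rho_0\|_\infty$. Their parameters $\delta_n$ tend to $\delta$. For large $n$, Theorem \ref{thm1} provides global solutions $(\rho_n,u_n)$. By \eqref{max}, \eqref{H1} and \eqref{poinc}, the sequences $\rho_n$, $u_n$ and $W_n$ are bounded in $L^\infty$, $L^\infty_tH^1$ and $L^2_tH^1$ respectively.

We use the compactness argument of Lions \cite{L}. Pass to a subsequence with weak limits $\rho$, $u$ and $W$. In this proof a bar denotes a weak limit. The equations and the Arzel\`a--Ascoli theorem show that $\rho_n\to\rho$ and $\rho_nu_n\to\rho u$ in $C([0,T];H^{-1})$ for every $T$. Hence $\rho_nu_n\otimes u_n$ and $\rho_nW_n$ converge in distributions to $\rho u\otimes u$ and $\rho W$. The functions $\langle P(\rho_n)\rangle$ are uniformly Lipschitz in time, so we may assume that they converge locally uniformly. Then \eqref{inv} and the monotonicity of $P$ give
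$$\overline{\rho\div u}-\rho\div u=\gamma\big(\overline{\rho P(\rho)}-\rho\,\overline{P(\rho)}\big)\geq0 .$$
A bounded solution of the continuity equation with velocity in $L^2(0,T;H^1)$ is renormalized \cite{DL}. Therefore, for almost every $t$,
$$\int\big(\overline{\rho\log\rho}-\rho\log\rho\big)(t)=-\int_0^t\!\!\int\big(\overline{\rho\div u}-\rho\div u\big)\leq0 .$$
By strict convexity, $\rho_n\to\rho$ strongly in $L^1_{\rm loc}$. Thus $\overline{P(\rho)}=P(\rho)$, and $(\rho,u)$ solves \eqref{NS}, \eqref{data}. The stated bounds pass to the limit.
\end{proof}

\subsection{Convergence to the Euler equations}
\begin{proof}[Proof of Theorem \ref{thm2}]
In this proof, $O(\cdot)$ refers to bounds which are uniform in $x$ and in $0\leq t\leq\eta T$, with constants of the same type as $C_T$. Put $h=\eta^{-1}\log^2\eta$. Since $\lambda$ is fixed,
$$\delta=O(h),\qquad \gamma=O(\eta^{-2}),\qquad \|A^{-1}\|=O(\eta^{-1}),\qquad a=-\frac i\eta+O(\eta^{-2}).$$
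The Jacobian of $X$ is $J=\rho_0/\rho(t,X)$. By \eqref{traj},
\begin{equation}\label{jac}
J=1+O(h),\qquad \rho(t,X(t,x))=\rho_0(x)+O(h).
\end{equation}
We take $\eta$ so large that $\frac12\leq J\leq2$.

{\it Step 1: \underline{Removal of the fast oscillation}.}
For a bounded density $\sigma$ of unit mass, define
$$v[\sigma]=\bar D^{-1}\big(-iP(\sigma)\big),\qquad V[\sigma]=v[\sigma]-\int\sigma v[\sigma].$$
The velocity in \eqref{euler} is $V[\varrho]$. Introduce the corrector
$$\xi=\cN\bar D^{-1}A^{-1}\Psi .$$
The continuity equation gives
$$\cN\bar D^{-1}A^{-1}\partial_t\Psi=\partial_t\xi+\int\rho u\cdot\nabla\xi=\dot\xi-\cN(u\cdot\nabla\xi).$$
Inserting \eqref{inv} and the first formula of \eqref{Wrep} into \eqref{urep}, we find
\begin{equation}\label{split}
u=\frac1\eta V[\rho]+\dot\xi+\mathcal R,
\end{equation}
where
$$\mathcal R=\cN\Big(\bar D^{-1}\Big[\Big(a+\frac i\eta\Big)p+A^{-1}\partial_jD^{-1}(u_j\rho u)\Big]-u\cdot\nabla\xi\Big).$$
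The operators $D^{-1}$ and $\bar D^{-1}$ gain one derivative in $L^4$, and $W^{1,4}\subset L^\infty$. Hence
\begin{gather*}
\xi=O(\eta^{-1}\|\Psi\|_\infty),\qquad \nabla\xi=O(\eta^{-1}\|u\|_\infty),\\
\mathcal R=O\big(\eta^{-1}\|u\|_\infty^2+\eta^{-2}\big).
\end{gather*}
By \eqref{Linf}, $\xi=O(h)$ and $\int_0^{\eta T}\|\mathcal R\|_\infty\,dt=O(h)$. Integrating \eqref{split} along a trajectory gives
\begin{equation}\label{flow}
X(\eta\tau,x)=x+\int_0^\tau V[\rho(\eta s)]\big(X(\eta s,x)\big)\,ds+O(h).
\end{equation}

{\it Step 2: \underline{Comparison of the flows}.}
We follow the Lagrangian proof of Yudovich's theorem in \cite{MP}. Let
$$d(\tau)=\|X(\eta\tau)-Y(\tau)\|_\infty,\qquad \omega(s)=s\big(1+\log_+(1/s)\big).$$
We have $v[\sigma]=K*P(\sigma)$, where the periodic kernel $K$ satisfies $|K(x)|\leq C|x|^{-1}$ and $|\nabla K(x)|\leq C|x|^{-2}$. In kernel estimates, $|x|$ denotes the distance to $0$ on $\T^2$.

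By \eqref{jac}, the image of the measure $P(\rho_0)\,dx$ under $X$ has density $P(\rho)+O(h)$. Its image under $Y$ has density $P(\varrho)$. Omitting the time variables, we get
$$v[\rho](y)-v[\varrho](y)=\int\big(K(y-X(x))-K(y-Y(x))\big)P(\rho_0(x))\,dx+O(h).$$
On the set where $|y-Y(x)|\leq2d$ we also have $|y-X(x)|\leq3d$. Since $J\geq\frac12$ and $Y$ preserves measure, this set contributes at most $Cd$. On its complement the difference of the kernels is at most $Cd\,|y-Y(x)|^{-2}$. Thus
$$\|v[\rho]-v[\varrho]\|_\infty\leq C\omega(d)+O(h).$$
The same splitting shows that $v[\varrho]$ has modulus of continuity $C\omega$. Consequently
$$\|v[\rho]\circ X-v[\varrho]\circ Y\|_\infty\leq C\omega(d)+O(h).$$
Moreover,
$$\int\rho\,v[\rho]=\int\rho_0\,(v[\rho]\circ X),\qquad \int\varrho\,v[\varrho]=\int\rho_0\,(v[\varrho]\circ Y).$$
So the preceding bound also holds with $V$ in place of $v$. Subtracting the equation of $Y$ from \eqref{flow}, we obtain
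$$d(\tau)\leq C_Th+C\int_0^\tau\omega(d(s))\,ds,$$
where $C$ depends only on $P$ and $M$. Comparison with the equation $y'=Cy(1-\log y)$ gives $d(\tau)\leq e\,(C_Th)^{\exp(-C\tau)}$ on $[0,T]$, provided $h$ is small. Together with \eqref{jac}, this is \eqref{rate}.

Finally,
$$\rho(\eta\tau,X)-\varrho(\tau,X)=\varrho(\tau,Y)-\varrho(\tau,X)+O(h).$$
The function $\varrho$ is uniformly continuous on $[0,T]\times\T^2$, and $X$ maps $\T^2$ onto itself. The uniform convergence follows.
\end{proof}

\section{Decay rates}
We now prove Theorem \ref{thm3}. By \eqref{ass}, on $[0,2M]$ each of the functions
\begin{equation}\label{equiv}
\Pi(\rho),\qquad \rho\log\rho-\rho+1,\qquad (\rho-1)\big(P(\rho)-P(1)\big)
\end{equation}
is bounded above and below by positive multiples of $(\rho-1)^2$.

\subsection{The upper bound}
Multiply \eqref{logrho} by $\rho$ and integrate:
\begin{equation}\label{entropy}
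\frac d{dt}\int\rho\big(\log\rho+\ell(\Psi)\big)+\gamma\int\rho p=-\int\rho\,\ell(\cC).
\end{equation}
Since $p$ and $\rho-1$ have mean zero,
$$\int\rho p=\int(\rho-1)\big(P(\rho)-P(1)\big)\geq c\|\rho-1\|_2^2 .$$
The operators $\partial_jD^{-1}$ are bounded on $L^2$ and $L^4$. So \eqref{poinc} gives
$$\Big|\int\rho\,\ell(\cC)\Big|\lesssim\varepsilon\|\cC\|_2\lesssim\varepsilon\|u\|_4^2\lesssim\varepsilon\|\nabla u\|_2^2 .$$
As $\Psi$ has mean zero, we also have
$$\Big|\int\rho\,\ell(\Psi)\Big|\lesssim\varepsilon\|\rho-1\|_2\|\rho u\|_2\lesssim\varepsilon E .$$
Define
$$\mathcal E=E+\int\rho\big(\log\rho+\ell(\Psi)\big).$$
Recall that $\gamma\leq\varepsilon\leq\delta<\delta_0$. If $\delta_0$ is small, the comparison of the functions \eqref{equiv} shows that $\frac12E\leq\mathcal E\leq CE$. Adding \eqref{energy} and \eqref{entropy}, and using \eqref{poinc} for the kinetic energy, we get
$$\mathcal E'\leq-\frac\mu2\|\nabla u\|_2^2-c\gamma\|\rho-1\|_2^2\leq-c\gamma\,\mathcal E .$$
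This proves the upper bound in \eqref{decay}.

\subsection{The lower bound}
Since $\int\Pi(\rho_0)\leq C$, we may assume that $\delta+\gamma t\leq1$. By \eqref{traj}, the Jacobian $J=\rho_0/\rho(t,X)$ satisfies
$$|\log J|\leq C(\delta+\gamma t).$$
A change of variables gives $\int\Pi(\rho(t))=\int J\,\Pi(\rho_0/J)$. From the identity $\rho\Pi'-\Pi=P-P(1)$ we obtain
$$\frac d{ds}\Big(e^s\,\Pi(e^{-s}\rho_0)\Big)=-e^s\big(P(e^{-s}\rho_0)-P(1)\big).$$
For $s$ between $0$ and $\log J$ we have $e^{-s}\rho_0\leq2M$ and $|s|\leq C$, so this derivative is bounded. Therefore
$$E(t)\geq\int\Pi(\rho(t))\geq\int\Pi(\rho_0)-C(\delta+\gamma t).$$
The proof of Theorem \ref{thm3} is complete. \qed

\section{Appendix}
\subsection{Logarithmic and bilinear estimates}
The following inequalities are classical. Estimate \eqref{wente} is Wente's inequality \cite{W,CLMS}, and \eqref{bkm} is of Beale--Kato--Majda type \cite{BKM}.

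\begin{lem}
Let $0<r\leq\frac12$ and $L=\log(1/r)$. On $\T^2$, with absolute constants,
\begin{align}
\|D^{-1}f\|_\infty+\|\bar D^{-1}f\|_\infty&\lesssim L^{1/2}\|f\|_2+r^{1/2}\|f\|_4,\label{log1}\\
\|[\partial_jD^{-1},g]f\|_\infty&\lesssim\|f\|_\infty\big(L\|g\|_\infty+r^{1/2}\|\nabla g\|_4\big),\label{log2}\\
\Big|\int f\det\nabla u\Big|&\lesssim\|\nabla f\|_2\|\nabla u\|_2^2,\label{wente}\\
\|\nabla u\|_\infty&\lesssim\big(1+\|\bar Du\|_\infty\big)\log\big(e+\|\nabla^2u\|_4\big).\label{bkm}
\end{align}
\end{lem}

\begin{proof}
The kernels of $D^{-1}$ and $\bar D^{-1}$ are $O(|x|^{-1})$. Their $L^2$ norm on $\{|x|>r\}$ is $O(L^{1/2})$, and their $L^{4/3}$ norm on $\{|x|\leq r\}$ is $O(r^{1/2})$. This gives \eqref{log1}.

The operator $\partial_jD^{-1}$ is the sum of a multiple of the identity and a singular integral with kernel $O(|x|^{-2})$. So the commutator at $x$ is bounded by
$$C\|f\|_\infty\int\frac{|g(x)-g(y)|}{|x-y|^2}\,dy .$$
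For $|x-y|\leq r$ use Morrey's inequality $|g(x)-g(y)|\lesssim|x-y|^{1/2}\|\nabla g\|_4$. Elsewhere use $\|g\|_\infty$. This gives \eqref{log2}.

In Fourier variables, the integral in \eqref{wente} is a sum over $k_1+k_2+k_3=0$ with a symbol proportional to $k_1\wedge k_2=k_2\wedge k_3=k_3\wedge k_1$. If the smallest frequency has size $2^l$ and the other two have size $2^n$, the symbol is at most $C2^{-n}|k_1||k_2||k_3|$. By Young's inequality, this part of the sum is bounded by $C2^{l-n}$ times the product of the $L^2$ norms of the corresponding dyadic pieces of $\nabla f$, $\nabla u_1$ and $\nabla u_2$. Sum over $l\leq n+O(1)$, and then use the Cauchy--Schwarz inequality in $n$.

Finally, the dyadic block of $\nabla u$ at frequency $2^n$ is bounded in $L^\infty$ by $C\min\{\|\bar Du\|_\infty,\,2^{-n/2}\|\nabla^2u\|_4\}$. Summation gives \eqref{bkm}.
\end{proof}

\subsection{Local well-posedness}
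\begin{lem}\label{local}
Assume \eqref{ass}, and let $(\rho_0,u_0)\in H^2$ with $\min\rho_0>0$. Then \eqref{NS}, \eqref{data} has a unique strong solution on some interval $[0,T]$. The time $T$ depends only on the coefficients, on $P$, and on upper bounds for $\|(\rho_0,u_0)\|_{H^2}$ and $1/\min\rho_0$.
\end{lem}

\begin{proof}
We check that the usual iteration is unaffected by the odd term. Let $\mathcal B$ be the closed ball of radius $R$ in $L^\infty(0,T;H^2)\cap L^2(0,T;H^3)$. It is complete for the norm of $\mathcal X=L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Given $v\in\mathcal B$, solve
$$\partial_t\rho+\div(\rho v)=0,\qquad \partial_tu-\rho^{-1}\cL u=g:=-v\cdot\nabla v-\rho^{-1}\nabla P(\rho),$$
with the data \eqref{data}. We have $\frac d{dt}\|\rho\|_{H^2}\leq C\|v\|_{H^3}\|\rho\|_{H^2}$. If $RT^{1/2}$ is small, then
$$\|\rho\|_{H^2}\leq2\|\rho_0\|_{H^2},\qquad \rho\geq\tfrac12\min\rho_0,\qquad \|g\|_{H^1}\leq C_R .$$

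Test the Fourier--Galerkin approximations of the second equation with $u+\Delta^2u$. The leading term is $\int\rho^{-1}\cL w\cdot\Delta w$ with $w=\partial_ku$. The odd part vanishes pointwise, because $\Delta w^\perp\cdot\Delta w=0$. Using $\Delta w=\nabla\div w+\nabla^\perp\curl w$, with $\nabla^\perp=(-\partial_2,\partial_1)$, and integrating by parts, we get
$$\int\rho^{-1}\cL w\cdot\Delta w\geq\mu\int\rho^{-1}|\Delta w|^2-C\int|\nabla\rho||\nabla w||\nabla^2w| .$$
The terms containing $\nabla\rho$ are at most $C\|\nabla\rho\|_4\|u\|_{H^2}^{1/2}\|u\|_{H^3}^{3/2}$. Hence
$$\frac d{dt}\big(\|u\|_2^2+\|\Delta u\|_2^2\big)+c\|u\|_{H^3}^2\leq C\|u\|_{H^2}^2+C\|g\|_{H^1}^2,$$
with $c$ and $C$ independent of $R$. For $R$ large and then $T$ small, the map $v\mapsto u$ sends $\mathcal B$ into itself, and $\|\partial_tu\|_{L^2H^1}\leq C_R$.

Let $v_1,v_2\in\mathcal B$, and denote differences by a tilde. The $L^2$ estimate for the continuity equation gives $\|\tilde\rho\|_{L^\infty L^2}\leq C_RT^{1/2}\|\tilde v\|_{\mathcal X}$. Moreover,
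$$\rho_1\partial_t\tilde u-\cL\tilde u=-\tilde\rho\,\partial_tu_2-(\rho_1v_1\cdot\nabla v_1-\rho_2v_2\cdot\nabla v_2)-\nabla\big(P(\rho_1)-P(\rho_2)\big).$$
Using $L^{4/3}\subset H^{-1}$, and integrating by parts in the term containing $\nabla\tilde v$, we bound the right side in $L^2H^{-1}$ by
$$C_R\big(\|\tilde\rho\|_{L^\infty L^2}+T^{1/2}\|\tilde v\|_{L^\infty L^2}\big).$$
Testing with $\tilde u$, where the odd term drops out again, gives $\|\tilde u\|_{\mathcal X}\leq C_RT^{1/2}\|\tilde v\|_{\mathcal X}$. So the map is a contraction for small $T$, and the same estimate proves uniqueness. Continuity in $H^2$ follows from the transport equation for $\rho$, and from $u\in L^2H^3$ and $\partial_tu\in L^2H^1$ for $u$.
\end{proof}

\end{document}
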